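# Syzygies over Littlewood varieties: arbitrary characteristic and minors of every size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sam proved in characteristic zero that a family of modules over Littlewood varieties, including all powers of the ideal of maximal minors, have linear resolutions whose Koszul duals are irreducible Lie superalgebra modules. We prove the linearity in every characteristic (other than 2 in the orthogonal case), for a larger family. In characteristic zero we show that the superalgebra acts on every linear strand of every equivariant subquotient of these modules, and we determine the composition factors. This settles Sam's conjecture on the ideals $I_\lambda$. The action always exists, and the strands are irreducible for minors of every size at least 2, but irreducibility fails in general.

## 1. Introduction

### 1.1. Setting

Let $\Bbbk$ be algebraically closed, and let $E,V$ be vector spaces of dimensions $n\ge1$ and $N$. We treat the three cases of [S].

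| Case | Hypotheses | $G$ | $A_1$ | $W$ |
|---|---|---|---|---|
| Sp | $V$ symplectic, $N\ge 2n$ | $\mathrm{Sp}(V)$ | $E\otimes V$ | $\bigwedge^2E$ |
| O | $V$ orthogonal, $N\ge \max(2n,3)$, $\operatorname{char}\Bbbk\ne2$ | $\mathrm{Spin}(V)$ | $E\otimes V$ | $\operatorname{Sym}^2E$ |
| GL | $\dim E'=m$, $N\ge n+m$ | $\mathrm{GL}(V)$ | $E\otimes V\oplus E'\otimes V^*$ | $E\otimes E'$ |

The form or pairing embeds $W$ in $\operatorname{Sym}^2A_1$. Put $w=\dim W$ and $B=\operatorname{Sym}(A_1)/(W)$. This is a reduced complete intersection of quadrics [S, §§3.1, 4.1, 5.1].

Case O with $N=2n$ is the *boundary case*. In case O with $N$ even, $\sigma$ denotes conjugation by the reflection that changes the sign of the last coordinate of a weight.

Let $X$ be the variety of isotropic $n$-planes $\mathcal R\subset V^*$. In the boundary case, take one component. In case GL, take instead pairs $\mathcal R\subset V^*$, $\mathcal R'\subset V$ of dimensions $n,m$ that annihilate each other. Put $\mathcal N=E^*\otimes\mathcal R$, with the extra summand $E'^*\otimes\mathcal R'$ in case GL. The quadrics in $W$ vanish on $\mathcal N\subset A_1^*\otimes\mathcal O_X$.

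Write $X=G/P$, and let $G_X$ be the Levi factor of $P$. We use standard coordinates for weights, and Bourbaki's numbering for the simple roots $\alpha_i$ and fundamental weights $\varpi_i$. Let $\mathcal L_\mu$ be the line bundle of weight $\mu$ on the full flag variety $\mathcal F$. If $\mu$ is $G_X$-dominant, its direct image $\mathcal V_\mu$ on $X$ is the bundle attached to the dual Weyl module $\nabla(\mu)$ of $G_X$. Our normalization is $\mathcal V_{(1,0,\dots,0)}=\mathcal R^*$.

Call a dominant weight $\beta$ of $G$ *admissible* if $\beta_1=\dots=\beta_n=:k$. In the boundary case we also require $k>0$. In case GL we also require $\beta$ to be a partition with at most $N-m$ parts. Define the graded $B$-module
$$M(\beta)=\bigoplus_{j\ge0}H^0(X,\operatorname{Sym}^j\mathcal N^*\otimes\mathcal V_\beta).$$
Up to a character, Sam's modules are the $M(\beta)$ with integer coordinates, or sums $M(\beta)\oplus M(\beta)^\sigma$ of these.

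For a graded module $M$, its dualized $j$-th linear strand is
$$\mathsf H_j(M)=\bigoplus_i\operatorname{Tor}_i^B(M,\Bbbk)_{i+j}^*.$$
It is a module over the Koszul dual $U$ of $B$.

In characteristic zero, let $\mathfrak s$ be $\mathfrak{osp}(2n|N)$, $\mathfrak{spo}(2n|N)$ or $\mathfrak{gl}(n+m|N)$ respectively. It is graded in degrees $-2,\dots,2$. Here $\mathfrak s_0=\mathfrak{gl}(E)\times\operatorname{Lie}G$ (times $\mathfrak{gl}(E')$ in case GL), $\mathfrak s_1=A_1^*$, $\mathfrak s_2=W^*$, and $U=U(\mathfrak s_{>0})$ [S].

### 1.2. Previous results

Sam [S, Theorems 3.3.2, 4.3.1, 5.3.1] proved **in characteristic zero** that his modules have linear resolutions, and that $\mathsf H_0$ is an irreducible $\mathfrak s$-module or a conjugate pair of them. He conjectured that $\mathfrak s$ acts on the resolution of the ideal $I_\lambda$ generated by any irreducible summand of $B$, with irreducible linear strands [S, Conjectures 3.3.3, 4.3.2, 5.3.2]. I know of no later improvement of these results.

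More is known over the polynomial ring of a generic matrix. Powers of maximal minors have linear resolutions [ABW], and in characteristic zero Raicu [R] classified the powers of determinantal ideals with this property. Raicu and Weyman [RW1, RW2], extending [PW], constructed superalgebra actions for all invariant ideals and computed the rectangular case. Huang [H] proved their conjectured formula for general $I_\lambda$.

### 1.3. New results

**Theorem A.** *In every characteristic allowed in the table, and for every admissible $\beta$, the module $M(\beta)$ is generated in degree $0$ and has a linear free resolution over $B$. Its Betti numbers do not depend on the characteristic. In particular, all powers of the ideal of maximal minors have linear resolutions. In case GL, so do all products of powers of the two ideals of maximal minors.*

This includes spin weights, and hence the half-integer powers left untreated in [S, Remark 4.3.9].

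Let $\Lambda$ be the set of partitions with at most $n$ parts, ordered by inclusion. Write $S_\lambda\mathbf E=S_\lambda E$ and $\beta+\lambda=\beta+(\lambda,0,\dots,0)$.

In case GL, an element of $\Lambda$ is instead a pair $(\lambda,\lambda')$, with $\lambda'$ having at most $m$ parts. We still call the pair $\lambda$, and put $S_\lambda\mathbf E=S_\lambda E\otimes S_{\lambda'}E'$ and $\beta+\lambda=\beta+(\lambda,0,\dots,0,-\lambda'_m,\dots,-\lambda'_1)$.

By the Cauchy filtration,
$$\operatorname{Sym}^j\mathcal N^*\otimes\mathcal V_\beta\ \text{ is filtered by the bundles }\ S_\lambda\mathbf E\otimes\mathcal V_{\beta+\lambda},\quad|\lambda|=j.\tag{1}$$
These have no higher cohomology, by Kempf's theorem.

Now assume $\operatorname{char}\Bbbk=0$. Let $M=(\det E)^k\otimes M(\beta)$, or let $M=B$ with $\beta=0$. Write $V_\mu$ for the irreducible $G$-module of highest weight $\mu$. As an $\mathfrak s_0$-module,
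$$M=\bigoplus_{\lambda\in\Lambda}Z_\lambda,\qquad Z_\lambda=(\det E)^k\otimes S_\lambda\mathbf E\otimes V_{\beta+\lambda}.$$
Put $\Delta(\lambda)=U(\mathfrak s)\otimes_{U(\mathfrak s_{\le0})}Z_\lambda^*$, and let $L(\lambda)$ be its simple quotient.

There is one exception, the *split situation*, in which $M=B$ in the boundary case. If $\lambda_n>0$, then $V_\lambda$ is replaced by $V_\lambda\oplus V_\lambda^\sigma$. In that case $L(\lambda)$ denotes the sum of the two corresponding simple modules, which $\mathrm O(V)$ interchanges.

By Pieri's rule, each upper set in $\Lambda$ gives a submodule of $M$. So a difference $\Omega$ of two upper sets gives a subquotient $M_\Omega=\bigoplus_{\lambda\in\Omega}Z_\lambda$.

Let $\bar B$ be the polynomial ring of a generic $n\times n$ matrix, and let $\bar{\mathfrak s}=\mathfrak{gl}(n|n)$. In case GL, adjoin a generic $m\times m$ matrix and a factor $\mathfrak{gl}(m|m)$. The Cauchy decomposition $\bar B=\bigoplus_{\lambda\in\Lambda}\bar Z_\lambda$ defines, in the same way, subquotients $\bar B_\Omega$, Kac modules $\bar\Delta(\lambda)$ and finite-dimensional simple modules $\bar L(\lambda)$. Strands of $\bar B_\Omega$ are taken over $\bar B$.

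**Theorem B.** *In characteristic zero, the actions of $\mathfrak s_0$ and $U$ on $\mathsf H_j(M_\Omega)$ extend to an action of $\mathfrak s$. This module has finite length, and its class in the Grothendieck group is*
$$[\mathsf H_j(M_\Omega)]=\sum_{\nu\in\Lambda}\,[\mathsf H_j(\bar B_\Omega):\bar L(\nu)]\;[L(\nu)].$$

Sam's irreducibility theorem is the case $\Omega=\Lambda$, where $\bar B_\Omega$ is free.

Taking $\Omega=\{\lambda\}$ gives $[\Delta(\lambda):L(\nu)]=[\bar\Delta(\lambda):\bar L(\nu)]$. The latter numbers are known [Se, Br], so the characters of all $L(\nu)$ are determined.

Write $a\times b$ for the partition $(b^a)$.

**Theorem C.** *Assume characteristic zero and case Sp or O, and take $M=B$.*

1. *Every strand of $I_\lambda$ is an $\mathfrak s$-module, with composition factors given by rule (8) in §5. For rectangles, in terms of Gaussian binomial coefficients,*
$$\sum_j[\mathsf H_j(I_{a\times b})]\,z^j=\sum_{q=0}^{n-a}z^{ab+q|a-b|}\binom{q+\min(a,b)-1}{q}_{z^2}\,[L((a+q)\times(b+q))].\tag{2}$$

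2. *For $2\le a\le n$, the nonzero strands of the ideal of $a\times a$ minors are*
$$\mathsf H_{a+q(a-1)}(I_{(1^a)})\cong L((a+q)\times(q+1)),\qquad 0\le q\le n-a.$$
*Their characters, and hence all Betti numbers, are given by (9).*

3. *Fix $\lambda\neq\varnothing$. If $\lambda$ is a single row or column with at least two boxes, every nonzero strand of $I_\lambda$ is a single $L(\nu)$. For every other $\lambda$ this fails for all large $n$. For $\lambda=a\times a$ it fails in the first strand whenever $n>a$.*

4. *For $1\le a\le n$ and $d\ge1$, the power $I_{(1^a)}^d$ has a linear resolution over $B$ if and only if $a=1$, or $a=n$, or $a=2$ and $d\ge n-1$.*

*In case GL, the generating series for $I_{\lambda,\lambda'}$ is obtained by multiplying the series for $\lambda$ and $\lambda'$, with $[L(\nu)]\cdot[L(\nu')]$ read as $[L(\nu,\nu')]$.*

Thus the first assertion of Sam's conjectures is true and the second is false. Theorem C combines Theorem B with the cited results over $\bar B$.

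## 2. A vanishing theorem

In §§2–3 the characteristic is arbitrary, subject to the table. In this section we also allow $n=0$ or $m=0$.

### 2.1. Standard tools

We use the following facts about reductive groups [J, II.4.21, II.E].

- Good filtrations are preserved by tensor products. Tilting modules are closed under tensor products, duals and direct summands.
- The indecomposable tilting module $T(\mu)$ is a summand of every tilting module having $\mu$ as a maximal weight. It surjects onto $\nabla(\mu)$, with kernel filtered by modules $\nabla(\mu')$ with $\mu'<\mu$.
- Minuscule modules are tilting. So are the exterior powers of the natural module of $\mathrm{Sp}$, and of $\mathrm{SO}$ in characteristic other than 2 [AJ, 4.9].

Dimension shifting on a projective variety gives the following principle.

$(\ast)$ Suppose a sheaf has a left resolution $\mathcal E_\bullet$, possibly infinite, with $H^j(\mathcal E_i)=0$ for $j>b+i$. Then its cohomology vanishes in degrees $>b$.

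**Lemma 1.** *Let $\gamma_1,\dots,\gamma_t$ be simple roots forming, in this order, a diagram of type $A_t$, $B_t$ or $C_t$. Suppose $\langle\mu,\gamma_i^\vee\rangle=0$ for $i<t$ and $-t\le\langle\mu,\gamma_t^\vee\rangle\le-1$. If the Levi factor of a standard parabolic $P'$ contains these roots, then all direct images of $\mathcal L_\mu$ on $G/P'$ vanish.*

*Proof.* The bundle descends to $G/P_{\gamma_1,\dots,\gamma_{t-1}}$. The fibres of this variety over $G/P_{\gamma_1,\dots,\gamma_t}$ are $\mathbb P^t$, $\mathrm{OG}(t,2t+1)$ or $\mathrm{LG}(t,2t)$. Their Fano indices are $t+1$, $2t$ and $t+1$. The bundle restricts to $\mathcal O(-a)$ with $0<a\le t$.

Its top cohomology vanishes by Serre duality. Its lower cohomology vanishes by Kodaira vanishing, which holds because these varieties are Frobenius split in positive characteristic [BK, 1.2.9, 2.2.5]. ∎

Let $\mathbb G=\mathrm{Gr}(n,V^*)$, multiplied by $\mathrm{Gr}(m,V)$ in case GL. On $\mathbb G$, and on $X\subset\mathbb G$, put
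$$\xi=E\otimes\mathcal R^\perp\qquad(\text{plus }E'\otimes\mathcal R'^\perp\text{ in case GL}).$$
A *polynomial bundle of degree $a$* is obtained by applying to $\mathcal R$ a polynomial representation of $\mathrm{GL}_n$ of degree $a$. In case GL, use $(\mathcal R,\mathcal R')$, the group $\mathrm{GL}_n\times\mathrm{GL}_m$ and total degree.

The weight argument in the next proof appears in [S, §2.6] and [BLV].

**Lemma 2.** *On $\mathbb G$, the bundle $\bigwedge^i\xi$ has no cohomology for $i>0$. If $\Theta$ is polynomial of degree $a$, then $H^j(\mathbb G,\bigwedge\xi\otimes\Theta)=0$ for $j>a$.*

*Proof.* A polynomial representation has a left resolution by sums of tensor products of divided powers, since these are projective generators for the Schur algebra. By $(\ast)$ and the Künneth formula, we may assume that $\mathbb G$ is a single Grassmannian and that $\Theta$ is such a tensor product.

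Put $\mathcal Q=V^*/\mathcal R$, so that $\xi=E\otimes\mathcal Q^*$. Tensor $\bigwedge\xi$ with any number of exterior powers of $\mathcal Q$. The result is filtered by dual Weyl bundles of weights $(0^n,\gamma)$ with $\gamma_1\le n$. If $\gamma_1\le0$, such a bundle has no higher cohomology, by Kempf's theorem. If $1\le\gamma_1\le n$, it has no cohomology, by Lemma 1. Only the second possibility occurs in $\bigwedge^i\xi$ for $i>0$, which proves the first claim.

For the second claim, tensor together the exact sequences
$$0\to D^b\mathcal R\to D^bV^*\otimes\mathcal O\to D^{b-1}V^*\otimes\mathcal Q\to\dots\to\textstyle\bigwedge^b\mathcal Q\to0.$$
This gives a right resolution of $\bigwedge\xi\otimes\Theta$ of length at most $a$, by bundles without higher cohomology. ∎

### 2.2. Spinor bundles

Let $Y$ be a quadratic space, possibly degenerate. Let $\mathcal I\subset Y\otimes\mathcal O_X$ be a subbundle on which the form vanishes. The Clifford algebra $\mathrm{Cl}(Y)\otimes\mathcal O_X$ is locally free as a left $\bigwedge\mathcal I$-module. So the Koszul complex gives an exact sequence
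$$0\to\mathcal T(Y,\mathcal I)\to\mathrm{Cl}(Y)\otimes\mathcal O_X\to\mathrm{Cl}(Y)\otimes\mathcal I^*\to\mathrm{Cl}(Y)\otimes\operatorname{Sym}^2\mathcal I^*\to\cdots.\tag{3}$$
Here $\mathcal T(Y,\mathcal I)=\det\mathcal I\cdot\mathrm{Cl}(Y)$ is the subbundle killed by $\mathcal I$. The construction $\mathcal T$ takes orthogonal sums to tensor products.

In cases Sp and O, let $\mathcal R'\subset V$ be the image of $\mathcal R$ under $V^*\cong V$. Define the *basic block* $(Y,\mathcal I)$ as follows:

- in cases Sp and GL, it is $(V^*\oplus V,\ \mathcal R\oplus\mathcal R')$, with the evaluation form;
- in case O, it is $(V^*,\mathcal R)$.

Let $\Sigma$ be a simple $\mathrm{Cl}(Y)$-module, namely $\bigwedge V^*$ or the spin module respectively. Let $\mathcal S\subset\Sigma\otimes\mathcal O_X$ be the subbundle killed by $\mathcal I$. When $\dim Y$ is odd, the two simple modules differ by the sign of the action of $Y$, and so give the same $\mathcal S$. Hence $\mathcal T(Y,\mathcal I)$ is a sum of copies of $\mathcal S$.

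Let $D$ and $H$ be the $G_X$-modules attached to $\det\mathcal R^*$ and $\mathcal R^\perp/\mathcal R'$. Then $\mathcal S^*$ is attached to the $G_X$-module
$$\Gamma=D\otimes\textstyle\bigwedge H\quad(\text{Sp, GL}),\qquad\Gamma=D^{1/2}\otimes(\text{spin module of }H)\quad(\text O).$$
In case O the weights of $\Gamma$ are $((\tfrac12)^n,\pm\tfrac12,\dots,\pm\tfrac12)$. Put $e=2$ in case Sp and $e=1$ otherwise. We record three properties.

**(S1)** *The bundle $\mathcal S^*$ has a left resolution whose $i$-th term is polynomial of degree $i$.* Indeed, dualize the summand of (3) belonging to $\Sigma$. Its terms are $\Sigma^*\otimes D^i\mathcal I$.

**(S2)** *The module $\Gamma$ is tilting. For admissible $\beta$, the $G_X$-module $T(\beta)$ is a summand of a tensor power of $\Gamma$.*

The first claim follows from §2.1. For the second, $\beta$ is a sum of weights $\varpi_i$ with $i\ge n$, and with $i\le N-m$ in case GL. In cases Sp and GL, each of these is the highest weight of a summand of $\Gamma$. The same holds for the spin weights in case O. The other $\varpi_i$ in case O are the highest weights of the summands $D\otimes\bigwedge^{i-n}H$ of $\Gamma^{\otimes2}$. Here we use that $\mathrm{Cl}(H)\cong\bigwedge H$ equivariantly when $\operatorname{char}\Bbbk\neq2$. Now take tensor products.

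**(S3)** *Every weight of $\Gamma^*$ has its first $n$ coordinates equal and, in case GL, its last $m$ coordinates zero. Its pairing with any simple coroot outside $G_X$ is at least $-e$.* This is read off from the description of $\Gamma$.

**Proposition 3.** *If $\beta$ is admissible, then $H^j(X,\bigwedge\xi\otimes\mathcal V_\beta)=0$ for $j>w$.*

*Proof.* The variety $X$ is the zero scheme in $\mathbb G$ of a regular section of the dual of $\bigwedge^2\mathcal R$, $\operatorname{Sym}^2\mathcal R$ or $\mathcal R\otimes\mathcal R'$. In the boundary case it is a connected component of this zero scheme. The Koszul complex of the section has length $w$, and its $i$-th term is polynomial of degree $2i$. Since $2i\le w+i$, Lemma 2 and $(\ast)$ give
$$H^j(X,\textstyle\bigwedge\xi\otimes\Theta)=0\qquad\text{for }j>w+a$$
whenever $\Theta$ is polynomial of degree $a$.

By (S1), each $(\mathcal S^*)^{\otimes s}$ has a left resolution whose $i$-th term is polynomial of degree $i$. So $\bigwedge\xi\otimes(\mathcal S^*)^{\otimes s}$ has no cohomology above degree $w$, by $(\ast)$. By (S2), the same holds with the bundle of $T(\beta)$ in place of $(\mathcal S^*)^{\otimes s}$.

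The kernel of $T(\beta)\to\nabla(\beta)$ is filtered by modules $\nabla(\mu)$ with $\mu<\beta$ for $G_X$. These $\mu$ lie in the convex hull of the orbit of $\beta$ under the Weyl group of $G_X$, so they are admissible. Induction on $\beta$ and the long exact sequence finish the proof. ∎

## 3. Proof of Theorem A

The ring $B$ is Koszul, and $U$ is the Clifford algebra over $S=\operatorname{Sym}(W^*)$ of the universal quadric on $A_1^*$; see [BEH] and [S, §2.2]. Choose dual bases $x_a$ of $A_1$ and $y_a$ of $A_1^*$. For a finitely generated graded module $M$, define a complex by
$$C_j(M)=U\otimes M_j^*,\qquad\partial(u\otimes f)=\sum_a uy_a\otimes(f\circ x_a).$$
Computing Tor with the Koszul resolution of $\Bbbk$ gives [S, Theorem 2.2.2]
$$H_j(C(M))=\mathsf H_j(M).\tag{4}$$
We regard $C(M)$ as a complex of finite free $S$-modules and study its fibres at points $q\in W$.

**Lemma 4.** *Let $C$ be a complex of finite free $S$-modules in nonnegative degrees. Suppose that, for each $j>0$, the closed points $q$ with $H_j(C\otimes\Bbbk(q))\ne0$ lie in a closed set of codimension at least $j$. Then $H_j(C)=0$ for all $j>0$.*

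*Proof.* The condition $H_j(C\otimes\Bbbk(\mathfrak p))\neq0$ is closed in $\mathfrak p$, so it implies $\operatorname{ht}\mathfrak p\ge j$. Hence $C_{\mathfrak p}$ is homotopy equivalent to a free complex of length at most $\operatorname{ht}\mathfrak p=\operatorname{depth}S_{\mathfrak p}$.

If $\mathfrak p$ is minimal in the union of the supports of the higher homology, that homology has finite length at $\mathfrak p$. The acyclicity lemma [PS] then makes it zero, a contradiction. ∎

Let $M=M(\beta)$, and fix $q\in W$ of matrix rank $t$. Decompose $E=E_0\oplus E_1$ with $\dim E_1=t$ and $q$ supported on $E_1$. In case GL, decompose $E'$ likewise. Put $c=n-t$, and let $X_0,\mathcal R_0,\xi_0,w_0$ be the objects defined from $E_0$ (and $E_0'$) in place of $E$ (and $E'$).

The matrices of rank $t$ have codimension $w_0$ in $W$. By Lemma 4, it suffices to prove
$$H_j(C(M)\otimes\Bbbk(q))=0\qquad\text{for }j>w_0.\tag{5}$$

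**Step 1: the fibre as sheaf cohomology.** The algebra $U\otimes\Bbbk(q)=\mathrm{Cl}(A_1^*,q)$ is Frobenius, because its associated graded algebra is an exterior algebra. So the dual of $C(M)\otimes\Bbbk(q)$ is $\mathrm{Cl}(A_1^*,q)\otimes M_\bullet$, with differential $\sum y_a\otimes x_a$. By (1) and (3), its cohomology is
$$H^j\big(X,\ \mathcal T((A_1^*,q),\mathcal N)\otimes\mathcal V_\beta\big).$$

Put $q$ in normal form. Then $(A_1^*,\mathcal N)$ is the orthogonal sum of $t/e$ basic blocks and the part belonging to $E_0$ (and $E_0'$), on which $q=0$. The latter part contributes $\bigwedge\zeta$, where
$$\zeta=E_0\otimes\mathcal R^\perp\qquad(\text{plus }E_0'\otimes\mathcal R'^\perp\text{ in case GL}).$$
Thus $\mathcal T$ is a sum of copies of $\bigwedge\zeta\otimes\mathcal S^{\otimes t/e}$.

Since $\Gamma$ is tilting, $\mathcal S^{\otimes t/e}\otimes\mathcal V_\beta$ is filtered by bundles $\mathcal V_\mu$. The weights of $\nabla(\beta)$ are obtained from $\beta$ by subtracting simple roots of $G_X$, which cannot decrease their pairings with the other simple coroots. So, by (S3), each $\mu$ has its first $n$ coordinates equal, has its last $m$ coordinates zero in case GL, and satisfies
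$$\langle\mu,\alpha^\vee\rangle\ge\langle\beta,\alpha^\vee\rangle-t\quad\text{for every simple root $\alpha$ outside }G_X.\tag{6}$$
It remains to show that $H^j(X,\bigwedge\zeta\otimes\mathcal V_\mu)=0$ for $j>w_0$.

**Step 2: passage to $X_0$.** Let $\tilde X\to X$ be the relative Grassmannian of $c$-planes $\mathcal R_0\subset\mathcal R$. In case GL, also choose an $(m-t)$-plane $\mathcal R_0'\subset\mathcal R'$.

On $\tilde X$ we have $\zeta\subset\xi_0$. The quotient is $E_0\otimes(\mathcal R/\mathcal R_0)^*$, plus its primed analogue in case GL. By Lemma 2 applied on the fibres, the positive exterior powers of this quotient have zero derived direct image on $X$.

Moreover, $\mu$ is constant on its first $n$ (and last $m$) coordinates. So the pullback of $\mathcal V_\mu$ to $\tilde X$ is the derived direct image of $\mathcal L_\mu$. Therefore
$$H^j(X,\textstyle\bigwedge\zeta\otimes\mathcal V_\mu)=H^j(\tilde X,\bigwedge\xi_0\otimes\mathcal V_\mu)=H^j(\mathcal F,\bigwedge\xi_0\otimes\mathcal L_\mu).$$
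We compute the last group by pushing forward to $X_0$.

If $\mu$ is $G$-dominant, it is admissible for $X_0$. Proposition 3 then gives the vanishing for $j>w_0$.

Otherwise, (6) gives a simple root $\alpha$ outside $G_X$ with $-t\le\langle\mu,\alpha^\vee\rangle\le-1$. We apply Lemma 1 to one of the following chains.

- Outside the boundary case, if $\alpha=\alpha_n$, use $\alpha_{c+1},\dots,\alpha_{n-1},\alpha$. Use the same chain for $\alpha=\alpha_{n+1}$ in case O with $N=2n+2$.
- In case GL, if $\alpha=\alpha_{N-m}$, use $\alpha_{N-m+t-1},\dots,\alpha_{N-m}$.
- In the boundary case, $\alpha=\alpha_n$ and $\langle\beta,\alpha^\vee\rangle=2k\ge1$. So $\langle\mu,\alpha^\vee\rangle\ge-(t-1)$. Use $\alpha_{c+1},\dots,\alpha_{n-2},\alpha_n$, which has length $t-1$.

Each chain lies in the Levi factor belonging to $X_0$. Hence all direct images of $\mathcal L_\mu$ on $X_0$ vanish. This proves (5), and so $\mathsf H_j(M(\beta))=0$ for $j>0$.

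**The remaining assertions.** The Betti numbers of a linear resolution are determined by the Hilbert series of the module and of $B$. By (1) and Weyl's character formula, these do not depend on the characteristic.

Finally, take $\mathcal V_\beta=(\det\mathcal R^*)^k$ with $k$ a positive integer. Multiplication by the $k$-th power of the determinant of the universal map $E\to\mathcal R$ embeds $M(\beta)$ in $H^0(X,\operatorname{Sym}\mathcal N^*)$. Outside the boundary case, this ring contains $B$.

The map $\bigwedge^nV\to H^0(\det\mathcal R^*)$ is onto, since $\bigwedge^nV$ is tilting and has $(1^n)$ as a maximal weight of multiplicity one. Multiplication of sections of dominant line bundles is also onto [BK, 3.1.2]. So $M(\beta)_0$ maps onto the span of the $k$-fold products of maximal minors. As $M(\beta)$ is generated in degree $0$, its image is the $k$-th power of their ideal.

In case GL the same argument applies to $(\det\mathcal R^*)^k\otimes(\det\mathcal R'^*)^\ell$, whose weight is admissible after a twist by $(\det V)^\ell$.

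In the boundary case, $\bigwedge^nV$ has two summands, each vanishing on one component of $\operatorname{Spec}B$. The same argument identifies the $k$-th power with $M(\beta)\oplus M(\beta)^\sigma$, up to degree shift. ∎

## 4. Proof of Theorem B

From now on $\operatorname{char}\Bbbk=0$, and we ignore parity shifts. We use truncation to a Levi subalgebra, a standard device in highest weight theory (compare [CW, Chapter 6]). Step 2 adapts [S, Lemma 3.3.1] and [RW2, §3].

**Step 1: truncation.** Write $V=F\oplus V_0\oplus F'$, where $F$ is spanned by the first $n$ weight vectors and $F'$ by the last $n$ (the last $m$ in case GL). Let $h\in\mathfrak s_0$ act by $1$ on $E,E',F'$, by $-1$ on $F$, and by $0$ on $V_0$. A superscript $h$ denotes the zero eigenspace. Taking it is exact on all modules below.

The eigenvalues of $h$ are nonnegative on $A_1$ and equal to $2$ on $W$. Hence
$$B^h=\operatorname{Sym}(A_1^h)=\bar B,\qquad U^h=\textstyle\bigwedge(A_1^h)^*,\qquad\mathfrak s^h=\bar{\mathfrak s}\times\mathfrak g(V_0).$$
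Here $A_1^h=E\otimes F$, plus $E'\otimes F'^*$ in case GL, and $\mathfrak g(V_0)$ is the classical Lie algebra of $V_0$.

The lowest $h$-eigenspace of $V_\mu$ is the irreducible module of highest weight $\mu$ for the centralizer of $h$. Thus $h$ has nonnegative eigenvalues on $Z_\lambda$, and
$$Z_\lambda^h=\bar Z_\lambda\otimes J,\qquad J=M_0^h=(\det E\otimes\det F)^k\otimes J_\gamma.$$
Here $J_\gamma$ is the irreducible $\mathfrak g(V_0)$-module whose highest weight $\gamma$ is the corresponding part of $\beta$. In the split situation, $h$ is strictly positive on the extra summand of $Z_\lambda$.

The character $\det E\otimes\det F$ is the supertrace of $\mathfrak{gl}(E|F^*)$. So $J$ extends to a simple $\mathfrak s^h$-module on which $[\bar{\mathfrak s},\bar{\mathfrak s}]$ acts by zero.

The module $M$ is generated in degree $0$, by Theorem A. Since all eigenvalues are nonnegative, $\bar B\otimes J\to M^h$ is onto. Comparing dimensions shows that it is an isomorphism. Consequently
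$$C(M_\Omega)^h\cong C(\bar B_\Omega)\otimes J^*,\tag{7}$$
where the complex on the right is formed over $\bar B$.

**Step 2: the action of $\mathfrak s$.** Identify $C_j(M)$ with $\bigoplus_{|\lambda|=j}\Delta(\lambda)$. The differential $\partial_j$ commutes with $U$ and $\mathfrak s_0$. Since $\mathfrak s_{-1}$ generates $\mathfrak s_{<0}$, it is $\mathfrak s$-linear as soon as $\mathfrak s_{-1}$ kills $\partial_j(1\otimes M_j^*)$.

Let $j=1$. The space $M_1^*$ is generated over $\mathfrak s_0$ by $(M_1^*)^h$, whose image lies in $\mathfrak s_1^h\otimes J^*$. So it suffices to show that every $h$-eigenvector $x\in\mathfrak s_{-1}\cong A_1$ kills $\mathfrak s_1^h\otimes J^*$. If the eigenvalue is positive, this holds because $h$ has no positive eigenvalues on $C(M)$. If it is zero, then $x(y\otimes v)=[x,y]v=0$, because $[\bar{\mathfrak s},\bar{\mathfrak s}]$ kills $J^*$.

Now suppose $\partial_j$ is $\mathfrak s$-linear, with $j\ge1$. Then
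$$\mathfrak s_{-1}\,\partial_{j+1}(1\otimes M_{j+1}^*)\subseteq\ker\partial_j\cap(1\otimes M_j^*).$$
The right side is zero because $A_1M_{j-1}=M_j$. By induction, $C(M)$ is a complex of $\mathfrak s$-modules.

The differentials of $C(M_\Omega)$ are components of those of $C(M)$, so they are $\mathfrak s$-linear too. By (4), $\mathfrak s$ acts on $\mathsf H_j(M_\Omega)$.

The PBW theorem gives $\Delta(\lambda)^h=\bar\Delta(\lambda)\otimes J^*$. So (7) is an isomorphism of complexes of $\mathfrak s^h$-modules, and the action on $C(\bar B_\Omega)$ is that of [RW2].

**Step 3: every simple subquotient $L$ of $\Delta(\lambda)$ is some $L(\nu)$, or a summand of one in the split situation.**

The grading is given by an element of $\mathfrak s_0$, so $L$ is graded and bounded below. Its lowest piece is an irreducible $\mathfrak s_0$-module and determines $L$. Since the graded dual of $U$ is polynomial in $E$ (and $E'$), this piece is dual to
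$$(\det E)^k\otimes S_\nu\mathbf E\otimes V_\mu$$
for some $\nu\in\Lambda$ and some dominant $\mu$.

Put $\eta=\beta+\nu$, which is dominant. Let $\rho$ be the Weyl vector of $G$, and put $u_i=(\eta+\rho)_i$. Order the natural module of $\mathfrak s$ as $E,V^*,E^*$, or as $E,V^*,E'^*$ in case GL. The corresponding Borel subalgebra contains $\mathfrak s_{<0}$.

In cases Sp and O, the Weyl vector of $\mathfrak s$ is $(-\rho_n,\dots,-\rho_1\mid\rho)$. So the shifted highest weight of $L$ is
$$(-u_n,\dots,-u_1\mid\mu+\rho).$$
In case GL, up to a fixed multiple of the supertrace, it is
$$(-u_n,\dots,-u_1\mid\mu+\rho\mid-u_N,\dots,-u_{N-m+1}).$$

Let $K$ be the set of indices of the $u_i$ displayed. The image of the Harish-Chandra homomorphism contains the supersymmetric power sums [CW, §2.2]. So the central character of $L$ determines
$$\sum_i(\mu+\rho)_i^a-\sum_{i\in K}u_i^a$$
for all even $a>0$, and for all $a>0$ in case GL.

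For $\Delta(\lambda)$ this number is $\sum_{i\notin K}(\beta+\rho)_i^a=\sum_{i\notin K}u_i^a$. Hence $\mu+\rho$ and $\eta+\rho$ have the same power sums in these degrees. Both are dominant. Therefore $\mu=\eta$, unless we are in case O with $N$ even and $\mu=\eta^\sigma\ne\eta$. We examine that possibility.

- If $N>2n$, then $L^h$ contains the $\mathfrak g(V_0)$-module $J_{\gamma^\sigma}^*$, and $\gamma^\sigma\ne\gamma$. This is impossible, since $\Delta(\lambda)^h$ is a sum of copies of $J_\gamma^*$.
- If $N=2n$ and $k>0$, then $h^\sigma$ has eigenvalue $0$ on $L$. This is impossible, since its eigenvalues on $\Delta(\lambda)$ are at most $-2k$.
- Otherwise we are in the split situation, and $L$ is the second summand of $L(\nu)$.

**Step 4: multiplicities.** Let $L$ be as in Step 3, and let $Q\subseteq L^h$ be a nonzero $\mathfrak s^h$-submodule. Elements of $\mathfrak s$ with positive $h$-eigenvalue kill $Q$. By the PBW theorem, $Q=(U(\mathfrak s)Q)^h=L^h$. So $L^h$ is simple or zero. Looking at lowest pieces gives
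$$L(\nu)^h\cong\bar L(\nu)\otimes J^*.$$
In the split situation, the first summand accounts for all of this. The second has no $h$-invariants, and has nonzero $h^\sigma$-invariants.

Every nonzero module has a simple subquotient. So every nonzero subquotient of $\Delta(\lambda)$ has nonzero invariants under $h$ or, in the split situation, under $h^\sigma$. These invariant spaces in $\Delta(\lambda)$ are finite-dimensional. Hence $\Delta(\lambda)$ has finite length, and so does $\mathsf H_j(M_\Omega)$.

Take $h$-invariants in a composition series of $\mathsf H_j(M_\Omega)$. By (7), after deleting repetitions we get a composition series of $\mathsf H_j(\bar B_\Omega)\otimes J^*$. This gives the stated multiplicities. In the split situation, the two summands of $L(\nu)$ occur equally often, because $\mathrm O(V)$ acts on $C(B_\Omega)$. ∎

## 5. Proof of Theorem C

Consider ideals of $B$ stable under $\mathfrak s_0$, and also under $\mathrm O(V)$ in case O. Each such ideal $I$ is a sum of spaces $Z_\lambda$. The ideal $I^h$ is its image under the ring surjection $B\to\bar B$ that kills the positive eigenspaces of $h$. So $I\mapsto I^h$ preserves index sets, generation and products.

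In particular, $I_\lambda$ corresponds to the ideal $\bar I_\lambda=\bigoplus_{\nu\supseteq\lambda}\bar Z_\nu$ of [DEP], and powers correspond to powers. Theorem B applies to all these ideals.

### Parts 1 and 2

We recall the rule conjectured in [RW2] and proved in [H]. Identify $\lambda$ with the set of boxes $(x,y)$ such that $1\le x\le\lambda_y$.

A *Dyck path* is a sequence of boxes, with steps $(1,0)$ or $(0,-1)$, on which $x+y$ attains its minimum at both endpoints. For a path $D$, let $D^+$ be the set of boxes directly north, east or northeast of a box of $D$.

A *pattern* $\mathbb D$ on $\lambda$ consists of a partition $\nu(\mathbb D)\supseteq\lambda$ with at most $n$ parts, together with a decomposition of $\nu(\mathbb D)/\lambda$ into Dyck paths $D_i$ of size at least 3 and a set of *bullets*. We require two conditions.

- The bullets form a union of horizontal runs ending just west of the first box of a path, and vertical runs starting just south of the last box of a path.
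- No $D_i^+$ contains a bullet. If $D_i^+$ meets another path $D_l$, then $D_i^+\subseteq D_i\cup D_l$.

Put $j(\mathbb D)=|\nu(\mathbb D)|-\sum_i|D_i|$. Huang's theorem says that $[\mathsf H_j(\bar I_\lambda)]=\sum_{j(\mathbb D)=j}[\bar L(\nu(\mathbb D))]$. By Theorem B,
$$[\mathsf H_j(I_\lambda)]=\sum_{j(\mathbb D)=j}[L(\nu(\mathbb D))].\tag{8}$$

Formula (2), with $\bar I$ and $\bar L$ in place of $I$ and $L$, is the earlier theorem of Raicu and Weyman [RW1, RW2]. So Theorem B gives (2), independently of [H]. The statement in case GL follows from Theorem B and the Künneth formula for $\bar B$.

If $\min(a,b)=1$ and $a\ne b$, the binomial coefficients in (2) equal $1$ and the exponents of $z$ are distinct. So each nonzero strand has class $[L(\nu)]$ for a single $\nu$, and is isomorphic to $L(\nu)$. In the split situation, this last point holds because the two summands of the lowest piece generate the two simple submodules.

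Taking $b=1$ gives part 2. The same argument gives the positive assertion of part 3.

We now compute the characters. Fix $a,b\ge1$ with $a\le n$, and put $c=\min(a,b)$ and $\nu_s=(a+s)\times(b+s)$. For $\lambda\supseteq\nu_0$, let $t(\lambda)$ be the largest $s$ with $\lambda\supseteq\nu_s$. We claim that
$$\operatorname{ch}L(a\times b)=\operatorname{ch}\big(\textstyle\bigwedge A_1^*\otimes\operatorname{Sym}W^*\big)\displaystyle\sum_{\lambda\supseteq a\times b}(-1)^{|\lambda|-ab}\binom{c+t(\lambda)}{c}\operatorname{ch}Z_\lambda^*.\tag{9}$$

Put $\chi_s=\sum_{\lambda\supseteq\nu_s}(-1)^{|\lambda|}\operatorname{ch}\Delta(\lambda)$ and $\ell_s=(-1)^{|\nu_s|}\operatorname{ch}L(\nu_s)$. The sum is finite in each degree, and is the Euler characteristic of $C(I_{\nu_s})$. Setting $z=-1$ in (2) gives
$$\chi_s=\sum_{u\ge s}(-1)^{u-s}\binom{c+u-1}{u-s}\ell_u.$$
Since $\binom{c+s-1}{s}\binom{c+u-1}{u-s}=\binom{c+u-1}{u}\binom us$, this inverts to $\ell_0=\sum_s\binom{c+s-1}{s}\chi_s$. Now (9) follows from $\sum_{s\le t}\binom{c+s-1}{s}=\binom{c+t}{c}$.

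### Part 3

By (2),
$$[\mathsf H_{a^2}(I_{a\times a})]=\sum_{q=0}^{n-a}[L((a+q)\times(a+q))].$$
This proves the claim about squares, including $\lambda=(1)$. In the remaining cases it suffices, by (8), to find two patterns with the same value of $j$ when $n$ is large.

Let $(b,a)$ be a corner of $\lambda$, so that $\lambda_a=b>\lambda_{a+1}$. Let $D_i$ run east from $(b,a+i)$ to $(b+i,a+i)$, and then south to $(b+i,a)$. This path has $2i+1$ boxes and misses $\lambda$.

For large $q$, the rectangle $(a+q)\times(b+q)$ contains $\lambda$. The paths $D_1,\dots,D_q$, with bullets in the remaining boxes of the rectangle outside $\lambda$, form a pattern $\mathbb D_q$. It satisfies
$$j(\mathbb D_q)=ab+q(a+b-2).$$

If $\lambda$ is not a hook, choose the corner with $a,b\ge2$. For large $q$, extend each of the last $a+b-2$ paths of $\mathbb D_{q+2}$ by one box at each end, absorbing the adjacent bullets. Both conditions still hold, and $j$ drops by $2(a+b-2)$. The new pattern therefore has the same $j$ as $\mathbb D_q$.

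If $\lambda=(b,1^{a-1})$ with $a,b\ge2$, its two corners give patterns with
$$j=1+(q+1)(b-1)\qquad\text{and}\qquad j=1+(q'+1)(a-1).$$
These values agree for suitable large $q,q'$.

No other extension of the natural $\mathfrak s_0$-action can avoid these counterexamples. A simple module bounded below in degree is determined by its lowest piece, so the $\mathfrak s_0$-character of a strand determines its composition factors.

### Part 4

By Theorem B, $\mathsf H_j(I)\neq0$ if and only if $\mathsf H_j(I^h)\ne0$. So $I$ has a linear resolution over $B$ exactly when $I^h$ has one over $\bar B$. Raicu [R] proved that the $d$-th power of the ideal of $a\times a$ minors in $\bar B$ has a linear resolution exactly in the listed cases. ∎
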